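\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\df}{\operatorname{def}}

\title{A hitting time theorem for strong games on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strong $k$-connectivity game on a graph $G$, Red and Blue take turns claiming edges of $G$, and the first to own a $k$-connected spanning subgraph wins. For every fixed $k\ge3$ we determine the outcome of this game throughout the random graph process. With high probability it is a draw until the moment when all degrees are at least $2k$, with the possible exception of one vertex of degree $2k-1$, and the first player wins at every step from then on. The same holds for $k$-edge-connectivity and for minimum degree $k$.

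This answers, for $k$-connectivity and at all densities, a question of Clemens, Ferber, Krivelevich and Liebenau. Near the threshold the first player wins although her opponent can force her to waste $n/\mathrm{polylog}(n)$ moves: she makes him waste at least as many.
\end{abstract}

\section{Introduction}

A \emph{positional game} is given by a finite set, the \emph{board}, and a family of its subsets, the \emph{winning sets}. In the \emph{strong} game two players, Red and Blue, claim free elements of the board one at a time and in turns. Red starts, and whoever first owns a whole winning set wins. If the board runs out before that, the game is a draw. Here the board is the edge set of a graph, and the winning sets are its spanning subgraphs with a given property.

Two general arguments apply to strong games (see \cite{Beck}). Strategy stealing shows that Red need not lose. If, in addition, every two-colouring of the board has a monochromatic winning set, then she wins. The second argument fails for spanning structures: colour all edges at one vertex red and all remaining edges at another vertex blue, and neither colour has minimum degree two. One cannot simply pass to a convenient subboard either, since the other edges remain open to Blue. Most of the theory therefore deals with \emph{weak} games, in which one player, Maker, tries to occupy a winning set and the other, Breaker, only tries to stop her.

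Weak games on random graphs, introduced by Stojakovi\'c and Szab\'o \cite{SS}, are well understood. In particular, Ben-Shimon, Ferber, Hefetz and Krivelevich \cite{BFHK} proved that in the random graph process Maker, moving second, typically starts to win the $k$-connectivity game exactly when the minimum degree reaches $2k$.

Much less is known about strong games. The case of connectivity ($k=1$) follows from Lehman's theorem \cite{Lehman}, because Maker wins it without wasting a move. On $K_n$, Ferber and Hefetz showed that Red wins the perfect matching and Hamilton cycle games \cite{FH1} and the $k$-connectivity game \cite{FH2}. They start from Maker strategies that waste at most one move, such as those of \cite{HKSS}. With the strong games in mind, Clemens, Ferber, Krivelevich and Liebenau \cite{CFKL} gave asymptotically optimal Maker strategies for these three games on $G(n,p)$ with $p\ge \mathrm{polylog}(n)/n$. They asked whether Red typically wins the corresponding strong games. Ferber and Pfister \cite{FP} proved this for the perfect matching game when $p$ is constant, and announced the same for Hamilton cycles. Their strategy uses a partition of the graph into large cliques, and they asked about smaller $p$ and about other games.

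We solve the problem completely for $k$-connectivity with $k\geq 3$. Let $G(0),G(1),\dots$ be the random graph process on $n$ vertices, in which the edges of $K_n$ are added one by one in a uniformly random order. Let $\tau$ be the first $m$ for which all degrees in $G(m)$ are at least $2k$, except that one vertex may have degree $2k-1$.

\begin{theorem}\label{thm:main}
Fix $k\ge3$. Then w.h.p.\ the following holds for all $m$ simultaneously.
\begin{description}
\item[$(i)$] If $m\ge\tau$, then Red can build a $k$-connected spanning subgraph of $G(m)$ within $kn/2+o(n)$ moves, and before Blue's graph has minimum degree $k$.
\item[$(ii)$] If $m<\tau$, then Blue can prevent Red from reaching minimum degree $k$ in $G(m)$.
\end{description}
Hence the strong $k$-connectivity, $k$-edge-connectivity and minimum degree $k$ games on $G(m)$ are won by Red for $m\ge\tau$, and are draws for $m<\tau$.
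\end{theorem}

The Poisson limit law for vertices of low degree \cite{Bol} turns this into the following statement.

\begin{corollary}
Fix $k\ge3$, let $p=p(n)\in[0,1]$, and write $np=\ln n+(2k-1)\ln\ln n+c_n$. The probability that Red wins the strong $k$-connectivity game on $G(n,p)$ tends to $1$ if $c_n\to\infty$, and to $0$ if $c_n\to-\infty$. If $c_n\to c$, it tends to $(1+\mu)e^{-\mu}$, where $\mu=e^{-c}/(2k-1)!$.
\end{corollary}

A strong game can be lost by a single move, so an error term of $o(n)$ in a Maker strategy is of no direct use. On sparse boards such an error term cannot be avoided.

\begin{proposition}\label{prop:slow}
Fix $k\ge3$ and let $\ln n\le np\le n^{1/13}$. Then w.h.p.\ Breaker can prevent Maker from reaching minimum degree $k$ on $G(n,p)$ in fewer than $kn/2+\Omega(n/(np)^{12})$ moves.
\end{proposition}

So near the threshold Red has to win a race in which her opponent can delay her by $n/\mathrm{polylog}(n)$ moves. Our strategy charges all of this delay to Blue, with a total error of half a move.

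\subsection{Notation and terminology}

All graphs have vertex set $V$ of size $n$, unless stated otherwise. For a graph $J$ we write $d_J(v)$ for the degree of $v$, $e_J(S)$ for the number of edges inside $S$, $e_J(S,T)$ for the number of edges between disjoint sets $S$ and $T$, and $N_J(S)$ for the set of vertices outside $S$ with a neighbour in $S$. The \emph{excess} and the \emph{deficiency} of $J$ are
\[
\ex(J)=\sum_v\max(d_J(v)-k,0),\qquad \df(J)=\sum_v\max(k-d_J(v),0).
\]
Thus
\begin{equation}\label{eq:id}
2e(J)=kn+\ex(J)-\df(J).
\end{equation}
During a game, $R$ and $B$ are the current graphs of Red and Blue, and unclaimed edges are \emph{free}. We fix $k\ge3$ and take $n$ large. Implicit constants may depend on $k$ only.

\section{Preliminaries and tools}

\subsection{Private neighbours and boosters}

\begin{lemma}\label{lem:private}
Let $P,Y$ be vertex sets in a graph, not necessarily disjoint, and let $r\ge1$ be an integer. Suppose that every set $S$ of at most $(r+1)|P|$ vertices spans at most $\rho|S|$ edges, and that every vertex of $P$ has more than $(r+3)\rho$ neighbours in $Y$. Then $P$ can be ordered, and each $v\in P$ can be given a set $N_v$ of $r$ of its neighbours in $Y$, so that these sets are disjoint and $N_v$ contains no vertex preceding $v$.
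\end{lemma}

\begin{proof}
Order $P$ so that each vertex has at most $2\rho$ earlier neighbours. Join each $v\in P$ to its neighbours in $Y$ that do not precede it; there are more than $(r+1)\rho$ of them. No edge is used from both ends. If a set $S\subseteq P$ were joined to fewer than $r|S|$ vertices, then fewer than $(r+1)|S|$ vertices would span more than $(r+1)\rho|S|$ edges. So Hall's theorem applies.
\end{proof}

Let $\Gamma$ be a bipartite graph with a $2$-factor, and let $\phi(\Gamma)$ be the greatest length of a cycle in a $2$-factor of $\Gamma$. A \emph{booster} is a pair of vertices from opposite sides whose addition to $\Gamma$ increases $\phi$. The next lemma is a bipartite form of P\'osa's argument \cite{Posa}; compare \cite{Frieze}.

\begin{lemma}\label{lem:booster}
Let $\Gamma$ be a connected bipartite graph with sides of size $b$ and with a $2$-factor. Suppose that $|N_\Gamma(S)|\ge2|S|$ for every set $S$ of at most $b/4$ vertices on one side. Then $\Gamma$ is Hamiltonian or has at least $b^2/16$ boosters.
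\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is not Hamiltonian. Let $P$ be a longest path such that the vertices outside $P$, if any, can be covered by disjoint cycles avoiding $P$. Its ends lie on opposite sides. It has more than $\phi(\Gamma)$ vertices, because the longest cycle of an optimal $2$-factor is joined to another of its cycles. No end of a path with vertex set $V(P)$ has a neighbour outside $P$, as otherwise a whole cycle could be appended.

Fix one end of $P$ and let $S$ be the set of other ends obtainable by rotations. P\'osa's lemma gives $|N_\Gamma(S)|<2|S|$, so $|S|>b/4$. For each $v\in S$, fix $v$ and rotate the other end. This gives more than $b/4$ vertices $w$ for which $vw$ closes a cycle on $V(P)$. All these pairs are boosters.
\end{proof}

\subsection{Properties of the random graph process}

Give the edges of $K_n$ independent uniform labels in $[0,1]$, and run the process in increasing order of the labels. Let $G_p$ consist of the edges with label at most $p$. Put $L=\ln n$, $p_0=L/n$ and $p^*=1/640$. A vertex is \emph{small} if its degree in $G_{p_0}$ is less than $L/100$, and \emph{normal} otherwise.

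Call $p\le1$ \emph{dyadic} if $p=2^ip_0$ for an integer $i\ge0$. For such $p$ put
\[
d=np,\qquad \lambda=\ln d,\qquad q=\frac{p}{(\ln\lambda)^{1/4}},\qquad \sigma=\Big\lceil\frac{\sqrt\lambda}{p}\Big\rceil,
\]
and fix in advance a partition of $V$ into \emph{blocks} with sizes between $\lambda^2/p$ and $2\lambda^2/p$. A block $D$ is \emph{good for} a set $A$ if the following two conditions hold.
\begin{description}
\item[(B1)] All disjoint $S\subseteq A\cup D$ and $T\subseteq D\setminus A$ with $|S|,|T|\ge\sigma$ satisfy $\frac12q|S||T|\le e_{G_q}(S,T)\le\frac32q|S||T|$.
\item[(B2)] Let $\Gamma\subseteq G_p$ be a bipartite graph with one side in $A$ and the other in $D\setminus A$, both of size $b\ge\sigma$. If $\Gamma$ has at most $2qb^2$ edges and at least $b^2/16$ boosters, then at least $pb^2/32$ of its boosters are edges of $G_p$.
\end{description}
Later the set $A$ will be chosen by Blue, which is why we need (P3) below for every $A$.

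\begin{lemma}\label{lem:random}
W.h.p.\ the following properties hold, the first four for all dyadic $p$.
\begin{description}
\item[(P1)] Every nonempty set $S$ spans at most $10(|S|p+\lambda)|S|$ edges of $G_{2p}$. It spans at most $\lambda|S|/\sqrt{\ln\lambda}$ edges if $|S|\le\lambda^{2/3}/p$, and fewer than $1.1|S|$ edges if $|S|\le2n/d^{12}$.
\item[(P2)] All disjoint $S,T$ with $|S|,|T|\ge100\lambda/p$ satisfy $e_{G_p}(S,T)\ge p|S||T|/2$.
\item[(P3)] For every $A$ with $|A|\le\lambda/p$, at least $99\%$ of the blocks are good for $A$.
\item[(P4)] If $p\ge p^*$, then $G_p$ has minimum degree at least $pn/2$.
\item[(P5)] $G_{p_0}$ has a vertex of degree at most $1$, and there are at most $n^{0.1}$ small vertices. In $G_{2p_0}$ all degrees lie between $2k$ and $10L$, any two small vertices are at distance at least $3$, and the cycles of length at most $12k$ are vertex-disjoint and avoid the small vertices.
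\end{description}
\end{lemma}

\begin{proof}
For (P1)--(P4) it suffices to bound the failure probability for one $p$ by $O(d^{-0.1})$, since these bounds sum to $o(1)$.

If $esp\le\rho$, then some set of size $s$ spans at least $\rho s$ edges of $G_{2p}$ with probability at most
\[
\binom ns\Big(\frac{esp}{\rho}\Big)^{\rho s}\le\left[\frac{e^2d}{\rho}\Big(\frac{esp}{\rho}\Big)^{\rho-1}\right]^s.
\]
The bracket is $O(d^{-0.1})$ in each of the three cases of (P1).

By averaging, it suffices to check (P2) for sets of size $s=\lceil100\lambda/p\rceil$. By Chernoff's bound it fails with probability at most $\binom ns^2e^{-ps^2/8}\le e^{-10\lambda s}$. Chernoff's bound also gives (P4).

For (P3), fix $A$ and $D$. For $b\ge\sigma$ there are at most $\lambda^{4b}$ pairs of $b$-subsets of $A\cup D$. By averaging we need (B1) only for sets of size $\sigma$, so it fails with probability at most $2\lambda^{4\sigma}e^{-q\sigma^2/12}$. Boosters of $\Gamma$ are not edges of $\Gamma$, so (B2) fails with probability at most
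\[
\sum_{b\ge\sigma}\lambda^{4b}\sum_{j\le2qb^2}\binom{b^2}{j}p^j\,e^{-pb^2/128}
\le\sum_{b\ge\sigma}\lambda^{4b}\Big(\frac{ep}{2q}\Big)^{2qb^2}e^{-pb^2/128}
\le\sum_{b\ge\sigma}e^{-pb^2/200}.
\]
Thus $D$ is not good with probability at most $e^{-\sqrt\lambda/p}$. For fixed $A$ these events are independent, since they depend on disjoint sets of edges. If there are $N\ge d/(2\lambda^2)$ blocks, then more than $N/100$ of them fail with probability at most $2^Ne^{-N\sqrt\lambda/(100p)}\le e^{-N/p}$. There are at most $e^{\lambda^2/p}$ choices of $A$, and (P3) follows.

A vertex is small with probability at most $n^{-0.93}$, and (P5) follows from standard moment calculations; see \cite{Bol,BFHK}.
\end{proof}

From now on we assume (P1)--(P5). In particular, $G_{p_0}\subseteq G(\tau)\subseteq G_{2p_0}$.

\subsection{A sparse subboard and its partition}

Fix $m\ge\tau$ and write $G=G(m)$. Let $p$ be the largest dyadic number with $G_p\subseteq G$, so that $G\subseteq G_{2p}$. Let $H$ be obtained from $G(\tau)$ by deleting one edge from each cycle of length at most $12k$. Normal vertices lose at most one edge each, and small vertices lose none. Put $s_0=n/L^{12}$ and $s_1=n/L^{2/3}$. Properties (P1) and (P2) for $p_0$ give the following.
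\begin{description}
\item[(H1)] Every nonempty $S$ has $e_H(S)\le10(|S|L/n+\ln L)|S|$, and $e_H(S)<1.1|S|$ if $|S|\le2s_0$.
\item[(H2)] All disjoint $S,T$ with $|S|,|T|\ge s_1$ have $e_H(S,T)\ge L|S||T|/(3n)$.
\end{description}
Every normal vertex has at least $L/100-2$ normal neighbours in $H$. Using a balanced orientation, assign each edge of $H$ between normal vertices to one of its ends, so that every normal vertex \emph{owns} at least $L/300$ edges.

\begin{lemma}\label{lem:partition}
The normal vertices can be partitioned into sets $X_0,X_1,W_0,\dots,W_4$ such that
\begin{description}
\item[$(i)$] every normal vertex has $\Omega(L)$ $H$-neighbours in each part;
\item[$(ii)$] $|X_0|,|W_0|\ge(1/2-3\eta)n$, where $\eta=1/(100k)$;
\item[$(iii)$] if $p\ge p^*$, then every vertex has at least $pn/10$ $G$-neighbours in $W_0$.
\end{description}
\end{lemma}

\begin{proof}
Place the vertices independently, with probability $(1-5\eta)/2$ for each of $X_0,W_0$ and $\eta$ for each other part. A given vertex violates $(i)$ with probability $n^{-\Omega(1)}$, and this event is independent of all but $O(L^2)$ others. The Local Lemma \cite{AS} shows that $(i)$ holds with probability at least $(1-n^{-\Omega(1)})^n=e^{-o(n)}$. By Chernoff's bound and (P4), $(ii)$ or $(iii)$ fails with probability $e^{-\Omega(n)}$.
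\end{proof}

Write $X=X_0\cup X_1$ and $W=W_0\cup\dots\cup W_4$. Our last lemma rules out cuts with a small side.

\begin{lemma}\label{lem:cuts}
Let $J$ be a spanning subgraph of $H$ with minimum degree at least $k-1$, in which the vertices of degree $k-1$ are pairwise nonadjacent. If $1\le|S|\le s_0$ and $|N_J(S)|\le k-1$, then $|S|=1$.
\end{lemma}

\begin{proof}
Let $T=N_J(S)$. Suppose that $S$ has $w$ vertices of degree $k-1$ and $x$ others. The number of edges of $J$ meeting $S$ is at least $2w$ and at least $w+3x/2$, hence at least $1.2|S|$. If $|S|\ge11k$, this contradicts (H1) for $S\cup T$.

Otherwise these edges form a forest, because $H$ has girth greater than $12k$. Its leaves lie in $T$, so no vertex of $S$ has degree $k$ or more. Therefore $S$ is independent and all its vertices have neighbourhood $T$. Two of them would lie on a $4$-cycle.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

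By \eqref{eq:id}, the race is won by the player who finishes with the smaller excess, and ties go to Red. Red brings almost all vertices to degree exactly $k$, and finishes by matching the remaining ones, which have degree $k-1$. Each vertex that she fails to match costs her one unit of excess.

Following \cite{FH1,FH2,FP}, she uses \emph{traps}. These are vertices that she still needs but at which Blue already has degree $k$. Blocking an edge at a trap costs Blue one unit, but it may cost Red two. She can afford this once, which is not enough on a sparse board. She therefore arranges that her last vertices are spanned by a single path on which every edge meets a trap. Each of Blue's blocks then creates only one new subpath, and she loses at most one vertex per subpath. Such a path is built from about $\lambda/p$ traps. Red forces Blue to supply them by claiming an induced matching. She then shrinks the unmatched set through successive reserves, in the spirit of iterative absorption \cite{KO}, until only the path is left.

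\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $m<\tau$. By (P5), $G(m)$ has a vertex of degree at most $2k-2$, or two nonadjacent vertices of degree $2k-1$. In the first case Blue answers every move at that vertex. In the second he plays in the same way, but moving first, at one of the two vertices that Red's first edge misses. Either way Red gets at most $k-1$ edges there. This proves $(ii)$, and by strategy stealing the games are draws.

Now let $m\ge\tau$, and let $G,p,H$ and the partition be as above. Consider an auxiliary game on $G$ in which Blue cannot win, but may pass whenever $\df(B)\le2$. We show that Red can make her graph $k$-connected within $t$ moves, where
\begin{equation}\label{eq:goal}
t\le kn/2+o(n)\qquad\text{and}\qquad 2t\le kn+\ex(B)+1,
\end{equation}
and $B$ is Blue's graph at that time.

This implies $(i)$. Indeed, suppose that in the real game Blue reaches a graph $B'$ of minimum degree $k$ in his $s$th move, while Red's graph is not yet $k$-connected. Just before this move his deficiency is at most $2$, so in the auxiliary game he may instead pass for ever. Then Red needs $t>s$ moves. But \eqref{eq:goal} and \eqref{eq:id} give $2t\le kn+\ex(B')+1=2s+1$, a contradiction.

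\medskip\noindent\textbf{Conventions.}
Red may pass. Formally, she claims an arbitrary edge and goes on regarding it as free; if she is later told to claim it, she passes again. Put
\[
K=\lfloor\ln\ln\ln n\rfloor,\qquad \Delta=K+k,\qquad a_0=\lceil\lambda/(10^4p)\rceil .
\]
Note that $K\to\infty$ and $\Delta\le2\ln\lambda$.

An edge of Blue is \emph{hidden} if one of its ends already had Blue degree at least $K$ when he claimed it. Red ignores hidden edges until the last stage. She maintains a graph $M$ of \emph{marked} edges, with maximum degree at most $k$. An edge of $G$ is \emph{available} if it is unmarked and is not a non-hidden edge of Blue. So at all times
\begin{equation}\label{eq:avail}
\text{every vertex lies in at most $\Delta$ unavailable edges of $G$.}
\end{equation}
To \emph{mark} an available edge takes one move: Red adds it to $M$, and claims it if it is free. Otherwise she passes. A marked edge that belongs to Blue is \emph{lost}.

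Suppose that each vertex of a set $P$ is to be raised to a target degree in $M$, and that Lemma \ref{lem:private} applies to $P$ and $Y$ with $r=\Delta+1$. To \emph{cover $P$ from $Y$}, Red goes through $P$ in the order given by the lemma, and marks available edges from $v$ to $N_v$ until $v$ reaches its target. This is possible by \eqref{eq:avail}. Each vertex of $Y$ is used as a partner at most once, and if it lies in $P$, then this happens before its own turn. By (H1) and Lemma \ref{lem:partition}, any set of at most $3s_1$ normal vertices can be covered from any part of the partition using edges of $H$: take $\rho=O(\Delta L^{1/3})$.

At each small vertex fix $k$ disjoint pairs of edges of $H$. If $G(\tau)$ has a vertex of degree $2k-1$, then at this vertex fix $k-1$ pairs and one single edge instead.

We first describe the strategy. We then check that Red can follow it and that it achieves \eqref{eq:goal}.

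\bigskip\noindent\textbf{Replies.} Two rules take priority over the stages below. They are never triggered by the same move.
\begin{description}
\item[(R1)] If Blue claims an edge of a pair that has no marked edge, Red marks the other edge.
\item[(R2)] If Blue claims an edge owned by $v$, and the number of his edges owned by $v$ becomes a multiple of $K$, then Red claims a free edge owned by $v$, without marking it. If there is none, she passes.
\end{description}

\noindent\textbf{Stage I.} Red starts by marking the single edge, if there is one. She continues until each pair has one marked edge.

\medskip\noindent\textbf{Stage II.} There are three steps. In each of them Red marks available edges of $H$ of the stated kind, at vertices below their target, for as long as she can. She then covers the vertices still below their target from the stated reserve, using edges of $H$.
\begin{description}
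\item[(a)] Every vertex of $X$ gets exactly one more marked edge. The edges go to vertices of $W_0$ of $M$-degree less than $k-1$. The reserve is $W_1$.
\item[(b)] Every vertex of $W$ is raised to $M$-degree $k-1$. The edges go to vertices of $X_0$ of $M$-degree less than $k$. The reserve is $X_1$.
\item[(c)] Every vertex of $X$ is raised to $M$-degree $k$. The edges join two vertices of $X$ of $M$-degree less than $k$. The reserve is $W_2$.
\end{description}
From now on all $M$-degrees are $k-1$ or $k$. Let $U\subseteq W$ denote the current set of vertices of $M$-degree $k-1$. Red will mark only edges inside $U$. A \emph{trap} is a vertex $v\in U$ with $d_B(v)\ge k$.

\medskip\noindent\textbf{Stage III.} A \emph{split} is a partition $(S,T,S')$ of $V$ with $|T|\le n^{2/3}$ and $|S|,|S'|\ge s_0/2$, such that no marked edge joins $S$ to $S'$. While there is a split, Red marks an available edge of $H$ inside $U\cap(W_0\cup W_1)$ that destroys as many splits as possible.

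\medskip\noindent\textbf{Stage IV.} Red sets $P=U\cap W_0$ and plays $j$ rounds, where $j=a_0$ if $p<p^*$ and $j=1$ otherwise. If at the start of a round at least a quarter of the vertices of $P$ are traps, she ends the stage. Otherwise she marks an available edge $uv$ inside $P$, where $u$ and $v$ are not traps and have at most $160p|P|$ $G$-neighbours in $P$ each. She then deletes from $P$ all $G$-neighbours of $u$ and of $v$.

\medskip\noindent\textbf{Stage V.} At the start of this stage, let $\theta$ be the number of traps and let $G^*$ be the graph of available edges. Before moving, Red chooses $Y\in\{W_3,W_4\}$ and a set $A\subseteq U\setminus Y$.
\begin{description}
\item[Case 1:] $\theta+2\ex(B)\ge a_0$. The set $A$ has size $a=\lfloor a_0/100\rfloor$. If $\theta\ge a_0/2$, it consists of traps.
\item[Case 2:] $\theta+2\ex(B)<a_0$. Red picks $x\in U\setminus Y$ with $d_B(x)\ge k-1$, taking a trap if there is one. The set $A\subseteq W_0\setminus\{x\}$ consists of $\lceil\lambda^{2/3}\rceil$ vertices of Blue degree at least $k-1$, and $A\cup\{x\}$ is a clique in $G^*$.
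\end{description}
Next she fixes $F_0\subseteq (U\cap W_0)\setminus A$ of size at least $\lambda^2/(4p)$ inside a block that is good for $A$, with $x\notin F_0$ in Case 2. Let $\Gamma$ consist of the edges of $G^*\cap G_q$ between $A$ and $F_0$. She defines a \emph{core} $C$ and a set $F\subseteq F_0$ as follows.

In Case 1 put $\gamma=qa/10$ and take $Z_0\subseteq F_0$ of size $\lfloor a/2\rfloor$. From $\Gamma[A\cup Z_0]$ repeatedly delete vertices of degree less than $\gamma$, and let $A'\subseteq A$ and $Z\subseteq Z_0$ be what remains. Put $C=A'\cup Z$ and $f=|A'|-|Z|$. Let $F$ be the set of vertices of $F_0\setminus Z_0$ with at least $\gamma$ $\Gamma$-neighbours in $A'$.

In Case 2 put $C=A\cup\{x\}$, and let $F$ be the set of vertices of $F_0$ with at least $q|A|/3$ $\Gamma$-neighbours in $A$.

Now Red plays three steps.
\begin{description}
\item[(a)] She covers from $Y$ the vertices of $U\setminus(C\cup F)$ that have fewer than $p|F|/2$ $G$-neighbours in $F$.
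\item[(b)] She marks available edges inside $U\setminus(C\cup F)$ for as long as she can. She covers the rest of this set from $F$, using edges of $G$.
\item[(c)] She marks available edges inside $U\cap F$. In Case 1 she stops when $|U\cap F|\in\{f,f+1\}$. In Case 2 she stops when $|U\cap F|<2\sigma$, and matches these vertices into $A$. She then marks available edges inside $U\cap A$, until there are none or $|U\cap A|\le2$.
\end{description}

\noindent\textbf{Stage VI.} In Case 2 with $|U\cap A|\ge3$ this stage is skipped. Otherwise Red fixes a path $Q\subseteq G^*$ with vertex set $U$, each edge of which meets $A'$ (in Case 1) or $x$ (in Case 2). The available edges of $Q$ inside the current set $U$ form a system of subpaths. While one of these subpaths has an edge, Red marks an end edge of it.

\medskip\noindent\textbf{Stage VII.} At each vertex that is still in $U$ or is an end of a lost edge, Red claims free edges owned by this vertex until she has at least $k$ edges of $H$ there. A \emph{cut} is a partition $(S,T,S')$ of $V$ with $|T|\le k-1$ and $S,S'\ne\emptyset$, such that no edge of $R$ joins $S$ to $S'$. While there is a cut, Red claims a free edge of $H$ that destroys as many cuts as possible.

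\bigskip
We now verify the strategy. Let $g$ be the number of replies by (R2), let $\nu$ be the number of lost edges, and let $h$ be the sum of those Blue degrees that are at least $K$. Each lost edge is hidden, so it has an end of Blue degree at least $K$. Hence at all times
\begin{equation}\label{eq:overhead}
g\le h/K\le\ex(B)\qquad\text{and}\qquad \nu\le kh/K.
\end{equation}
Suppose that Red has at most $\sqrt L$ of the edges owned by a normal vertex $v$. Then by (R2) Blue has at most $K(\sqrt L+1)$ of them, and so
\begin{equation}\label{eq:guard}
\text{at least $L/400$ of the edges owned by $v$ are free.}
\end{equation}

\medskip\noindent\textbf{Stages I and II.} By (R1), no edge marked in Stage I is lost. By (P5), after this stage each small vertex has $M$-degree $k$ and each normal vertex has $M$-degree at most $1$.

By (H2) and \eqref{eq:avail}, any two disjoint sets of size at least $s_1$ are joined by an available edge of $H$. We have $|X|,|W|\le(1/2+3\eta)n$, and therefore
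\[
(k-1)|W_0|-|X|=\Omega(n),\qquad k|X_0|-(k-1)|W|=\Omega(n).
\]
So throughout the greedy parts of (a) and (b) there are $\Omega(n)$ eligible partners. It follows that in all three steps at most $3s_1$ vertices are left, and they can be covered. Just before a reserve is used, its $M$-degrees are at most $1$, $2$ and $k-1$, respectively. Thus $W$ has degrees exactly $k-1$ after (b), and no degree exceeds $k$.

We record two facts. First, the $k-1$ marked edges that a vertex of $W$ has after (b) lie in $H$, and go to $X$ or to a small vertex. By Lemma \ref{lem:cuts}, every component of $M$ at the end of Stage II therefore has more than $s_0$ vertices. Second, every normal vertex is within $M$-distance $2$ of $W^*=W_0\cup W_1$. This is because every vertex of $X$ has an $M$-neighbour in $W^*$, and every vertex of $W$ has one in $X$.

\medskip\noindent\textbf{Stage III.} At the start of the stage $W^*\subseteq U$, and $M-T$ has at most $L^{12}+k|T|$ components for every $T$. So there are at most $\exp(n^{0.7})$ splits.

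Consider a split at a time when at most $n^{0.8}$ edges have been marked in this stage. A ball of radius $2$ in $M$ has at most $k^2+1$ vertices, so by the second fact both $S$ and $S'$ contain $\Omega(s_0)$ vertices of $W^*$. Let $S_1$ be the smaller of these two subsets of $W^*$, and $S_2$ the larger. We claim that $e_H(S_1,S_2)=\Omega(L|S_1|)$. If $|S_1|\ge s_1$, this is (H2). Otherwise, each vertex of $S_1$ has $\Omega(L)$ neighbours in $W^*$, whereas $S_1$ spans $O(L^{1/3}|S_1|)$ edges and at most $10Ln^{2/3}$ edges meet $T$. This proves the claim.

At most $\Delta|S_1|+20Ln^{0.8}$ of these edges are unavailable or have an end outside $U$. So at least $s_0$ permitted edges destroy the split. As $e(H)\le5nL$, some permitted edge destroys at least a $1/(5L^{13})$ fraction of all splits. The stage thus ends after fewer than $n^{0.8}$ markings.

\medskip\noindent\textbf{Stage IV.} By (P2) and \eqref{eq:avail},
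\begin{equation}\label{eq:span}
\text{every set of at least $201\lambda/p$ vertices spans an available edge.}
\end{equation}
Initially $|P|\ge n/3$. As long as $|P|\ge n/(3\sqrt d)$, (P1) shows that $G[P]$ has average degree at most $40p|P|$. So unless Red ends the stage, at least half of $P$ is eligible, and \eqref{eq:span} gives the edge $uv$. A round deletes at most $320p|P|$ vertices. If $p<p^*$, then $(1-320p)^{a_0}\ge e^{-640pa_0}\ge d^{-1/2}$, so $P$ stays large enough.

Consider the position at the start of Stage V. If Blue has not passed, then $e(M)\le e(B)$, and \eqref{eq:id} gives
\[
\df(B)\le\df(M)+\ex(B)=|U|+\ex(B).
\]
If he has passed, this inequality is trivial. Each of the $|U|-\theta$ non-traps in $U$ contributes at least $1$ to $\df(B)$. Consequently,
\begin{equation}\label{eq:traps}
\big|\{v\notin U: d_B(v)<k\}\big|+\big|\{v\in U:d_B(v)<k-1\}\big|\le\theta+\ex(B).
\end{equation}
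If Stage IV ended early, then $\theta\ge n/(12\sqrt d)\ge a_0$. Otherwise its $j$ edges form an induced matching of $G$, and each of their $2j$ ends had Blue degree less than $k$ when it was chosen. No free edge joins two of these ends once the first has been chosen, apart from the matching edges before they are marked. So each of Blue's at most $j+g$ moves in this stage affects at most one end already chosen. At least $j-g$ ends still have Blue degree less than $k$. By \eqref{eq:traps} and \eqref{eq:overhead}, in all cases
\begin{equation}\label{eq:harvest}
\theta+2\ex(B)\ge j .
\end{equation}

\medskip\noindent\textbf{Stage V.} Both $W_3$ and $W_4$ are still contained in $U$, and one of them contains at most half of the traps. So the choices in Case 1 are possible.

In Case 2, \eqref{eq:harvest} shows that $p\ge p^*$, and that $\theta\ge1$ or $\ex(B)\ge1$. By \eqref{eq:traps}, all but $a_0=O(\ln n)$ vertices of $U$ have Blue degree at least $k-1$. So $x$ and $Y$ can be chosen. By Lemma \ref{lem:partition}$(iii)$, $x$ has at least $pn/20$ $G^*$-neighbours in $U\cap W_0$ of Blue degree at least $k-1$. By (P2) and \eqref{eq:avail}, every set $S$ of at least $\sqrt n$ vertices contains a vertex with at least $p|S|/5$ $G^*$-neighbours in $S$. Since $\lambda^{2/3}=o(\ln n)$, the clique $A$ can be found greedily.

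In both cases $\sigma=o(|A|)$ and $|A|\le\lambda/p$. By (P3), the blocks that are not good for $A$ cover at most $n/50$ vertices. At least $n/3$ vertices are eligible for $F_0$, so $F_0$ exists. As $\Delta=o(q\sigma)$, (B1) and \eqref{eq:avail} give
\begin{equation}\label{eq:Gamma}
e_\Gamma(S,T)\ge q|S||T|/3\qquad\text{for all }S\subseteq A,\ T\subseteq F_0\text{ with }|S|,|T|\ge\sigma .
\end{equation}
For the same reason, any $2\sigma$ vertices of $F_0$ span an available edge at any later time.

In Case 1, fewer than $\sigma$ vertices are deleted from each side. Otherwise consider the first moment when $\sigma$ vertices have been deleted from one side. They send fewer than $\gamma\sigma$ edges to the at least $0.4a$ vertices remaining on the other side, contrary to \eqref{eq:Gamma}. Hence $|A'|>a-\sigma$ and $2\sigma\le f\le a$. In both cases, \eqref{eq:Gamma} shows that fewer than $\sigma$ vertices fail the degree condition for $F$. So $|F|\ge\lambda^2/(5p)$.

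By (P2), step (a) concerns fewer than $100\lambda/p\le s_1$ vertices. They can be covered from $Y$, which lies in $U$ and avoids $C\cup F$. By \eqref{eq:span}, fewer than $201\lambda/p$ vertices remain to be covered in step (b). Each has at least $\lambda^2/10$ neighbours in $F$, so Lemma \ref{lem:private} applies, with $\rho=O(\Delta\lambda)$ by (P1). This uses $o(|F|)$ vertices of $F$, and step (c) can then reduce $U\cap F$ to the required size. In Case 2 the matching into $A$ can be marked greedily, because $q|A|/3>2\sigma+\Delta$.

\medskip\noindent\textbf{Stage VI.} In Case 2 the path $Q$ consists of $x$ and at most two of its $G^*$-neighbours.

In Case 1, let $F'$ consist of $f$ vertices of $U\cap F$, and let $\Gamma_0=\Gamma[A'\cup Z\cup F']$. Both sides have size $b=|A'|$, and the minimum degree is at least $\gamma=\Omega(\lambda/(\ln\lambda)^{1/4})$. For every set $S$ on one side,
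\begin{equation}\label{eq:expand}
|N_{\Gamma_0}(S)|\ge2|S|\ \text{ if }|S|<\sigma,\qquad |N_{\Gamma_0}(S)|>b-\sigma\ \text{ if }|S|\ge\sigma .
\end{equation}
The first bound follows from the second part of (P1), applied to $S\cup N_{\Gamma_0}(S)$. The second follows from \eqref{eq:Gamma}. Both proofs remain valid after a perfect matching is deleted.

Since $\sigma=o(b)$, \eqref{eq:expand} implies that $\Gamma_0$ is connected. It also implies Hall's condition; for $|S|>b-\sigma$, apply the first bound to the non-neighbours of $S$ on the other side. So $\Gamma_0$ has two disjoint perfect matchings, and it satisfies the hypotheses of Lemma \ref{lem:booster}.

We now add boosters one at a time, as in \cite{BFHK}. By (B1), $e(\Gamma_0)\le\frac32qb^2$. After at most $b$ additions there are at most $2qb^2$ edges. If the graph is not yet Hamiltonian, then Lemma \ref{lem:booster} and (B2) give at least $pb^2/32>\Delta b$ boosters in $G_p$, and one of them lies in $G^*$. Each booster increases $\phi$ by at least $2$. So $G^*$ contains a cycle through $A'\cup Z\cup F'$ that alternates between the two sides. If $U$ has one more vertex, it has a $\Gamma$-neighbour in $A'$, and we open the cycle there. Otherwise we delete any edge. This gives $Q$.

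Let $\ell$ be the size of $U$ after Stage VI; note that $\ell=o(n)$. Red's moves never increase the number of subpaths, and each edge of $Q$ claimed by Blue increases it by at most one. In the end all subpaths are single vertices. Hence
\begin{equation}\label{eq:path}
\ell\le1+\beta,
\end{equation}
where $\beta$ is the number of edges of $Q$ that Blue has claimed since the start of Stage V.

Let $\ex_2(B)$ be defined like $\ex(B)$, but with each vertex contributing at most $2$. We claim that
\begin{equation}\label{eq:ell}
\ell\le1+\max\{\ex_2(B),\ \ex(B)/2\}.
\end{equation}
There are four situations to check.
\begin{itemize}
\item In Case 1 with $\theta\ge a_0/2$, each of the $\beta$ edges was claimed at a trap, and at most two of them meet any trap. So $\beta\le\ex_2(B)$.
\item In Case 1 with $\theta<a_0/2$, we have $\ex(B)>a_0/4$ and $\ell\le2a+1$.
\item In Case 2, if the stage was played, then all $\beta\le2$ edges meet $x$. If $x$ was a trap, it contributes at least $\beta$ to $\ex_2(B)$. Otherwise it contributes at least $\beta-1$, and another vertex already had positive excess at the start of Stage V.
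\item In Case 2, if the stage was skipped, then since the start of Stage V Blue has claimed all edges between the $\ell-1\ge3$ vertices of $U\cap A$. Each of them now has Blue degree at least $k+1$, so $\ex_2(B)\ge\ell-1$.
\end{itemize}
Together with \eqref{eq:path}, this proves \eqref{eq:ell}. Its right side can only grow later.

\medskip\noindent\textbf{Stage VII.} All vertices treated in the first part are normal, so by \eqref{eq:guard} Red can carry it out. A vertex of $U$ that meets no lost edge needs at most one new edge. So this part takes at most $\ell+2k\nu$ moves, not counting replies.

Now $R$ has minimum degree at least $k$, and $J=R\cap H$ has minimum degree at least $k-1$. A vertex of $J$-degree $k-1$ lies in $W$, and its edges in $J$ are those it had in $M$ after Stage II(b). These go to $X$ or to a small vertex, and such vertices have $J$-degree at least $k$. So Lemma \ref{lem:cuts} applies to $J$. For $|T|\le k-1$, no component of $R-T$ is a single vertex, and hence each has more than $s_0$ vertices. In particular, there are at most $n^k2^{L^{12}}$ cuts.

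If $\nu\le n^{2/3}-k$, there is no cut at all. Indeed, moving one end of each lost edge into $T$ would turn a cut into a split, and no split survives Stage III.

Suppose that $\nu>n^{2/3}-k$. We show that the second part takes at most $\sqrt n\le\nu$ moves, not counting replies. Until it has taken that many, the total number $t$ of Red's moves so far satisfies
\begin{equation}\label{eq:count}
t\le e(M)+g+\ell+(2k+1)\nu=\frac{kn+\ell}{2}+O(h/K),
\end{equation}
by \eqref{eq:overhead} and $2e(M)=kn-\ell$. Since $h\le2t$, this gives $t\le kn/2+o(n)$. So Blue has fewer than $kn$ edges.

Consider a cut with $|S|\le|S'|$. If $|S|\ge s_1$, then (H2) gives $\Omega(nL^{1/3})$ edges of $H$ between $S$ and $S'$, and most of them are free. If $|S|<s_1$, then by (H1) at least half of the vertices of $S$ are normal and have at most $\sqrt L$ $H$-neighbours in $S\cup T$. All of Red's edges at such a vertex stay in $S\cup T$. By \eqref{eq:guard}, it has at least $L/400-\sqrt L$ free edges to $S'$. In both cases at least $s_0$ free edges of $H$ destroy the cut. As in Stage III, each move therefore destroys a $1/(5L^{13})$ fraction of the cuts, and $O(L^{25})$ moves suffice.

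\medskip\noindent\textbf{The final count.} At the end $R$ is $k$-connected, and \eqref{eq:count} holds in either case. This gives the first part of \eqref{eq:goal}. The vertices of Blue degree at least $K$ contribute $(1-o(1))h$ to $\ex(B)$, and only $o(h)$ to $\ex_2(B)$. So \eqref{eq:ell} implies $\ell\le1+\ex(B)-h/3$. By \eqref{eq:count},
\[
2t\le kn+\ell+O(h/K)\le kn+1+\ex(B)-h/3+O(h/K)\le kn+1+\ex(B).
\]
This completes the proof of \eqref{eq:goal} and of the theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:slow}}

\begin{proof}
Let $G\sim G(n,p)$ and $s=\lfloor n/(np)^{12}\rfloor$. By the calculation for (P1), w.h.p.\ every set of at most $s$ vertices induces average degree less than $2.2$. Breaker plays arbitrarily until the deficiency of Maker's graph first drops to at most $s$. Let $U$ be the set of vertices of Maker degree less than $k$ at this moment, so that $(s-1)/k\le|U|\le s$.

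Call $v\in U$ \emph{weak} if in $G[U]$ it has degree at most $1$, or has degree $2$ and a neighbour of degree $2$. Suppose that there are $w$ weak vertices. At most $0.2|U|+2w$ vertices have degree at least $3$, and their degrees sum to at most $0.6|U|+6w$. So at most $0.3|U|+3.5w$ vertices of degree $2$ are not weak. It follows that $w\ge|U|/13$.

Breaker repeatedly picks a weak vertex $v$, together with a neighbour $u$ of degree $2$ if $v$ has degree $2$. He uses only vertices that he has not picked before and that Maker has not touched since $U$ was defined. If $v$ has degree at most $1$, he claims its edge in $G[U]$, if there is a free one. Otherwise he claims $uv$, if it is free. Maker's reply touches at most one of $u$ and $v$, and Breaker claims the remaining edge of $G[U]$ at an untouched one, if it is free.

Each such round spoils $O(1)$ weak vertices, so there are $\Omega(s)$ rounds. Each round produces a vertex of Maker degree less than $k$ with no free edge inside $U$. Maker must later join it to a vertex outside $U$, which increases her excess. By \eqref{eq:id} she needs $kn/2+\Omega(s)$ moves.
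\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} settles the question of \cite{CFKL} for $k$-connectivity with $k\ge3$. It does not settle the perfect matching and Hamilton cycle games on sparse random graphs. Our strategy uses the fact that a missing edge $uv$ can be replaced by one new edge at $u$ and one at $v$. For a perfect matching Red would need an augmenting path instead, and we do not know how to make Blue pay for it.

The range of $p$ proposed in \cite{FP} for the perfect matching game needs a small correction. By the argument for Theorem \ref{thm:main}$(ii)$, that game is a draw whenever there are two nonadjacent vertices of degree at most $1$. This holds w.h.p.\ for $np\le\ln n+\ln\ln n-\omega(1)$. The natural question is whether Red wins w.h.p.\ for all $np\ge\ln n+\ln\ln n+\omega(1)$.

We also leave open the case $k=2$. There Red would have to make sure that the edges she marks along the path $Q$ never close a short cycle in her own graph. Finally, it would be interesting to find the true order of Maker's delay on sparse random boards, which we have placed between $\Omega(n/(np)^{12})$ and $o(n)$.

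\end{document}
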